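\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=cyan]{hyperref}
\let\oldparagraph\paragraph
\renewcommand{\paragraph}[1]{\oldparagraph{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\reals}{\mathbf{R}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\probQ}{\mathbf{Q}}
\newcommand{\hprob}{\widehat{\prob}}
\newcommand{\Expect}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\cvar}{\mathbf{CVaR}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\iu}{\mathrm{i}}
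\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Tr}{\mathbf{tr}}
\allowdisplaybreaks

\title{The Exact Wasserstein Radius for\\ Data-Driven Analysis of First-Order Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park, Ranjan, and Stellato bound the expected performance of $K$ steps of a first-order method by a conic program over a Wasserstein ball centered at $N$ sampled trajectories. Their guarantee asks the ball to contain the true distribution, which forces a radius of order $N^{-1/n}$ with $n=\Theta(K^2)$. We determine the smallest radius at which the bound is valid. For every method, every $N$, and every failure probability $\beta\le 1/4$, the smallest radius that works for all performance metrics is exactly $D\rho_N(\beta)$, where $D$ is the diameter of the lifted feasible set and $\rho_N(\beta)\le\sqrt{\log(1/\beta)/(2N)}$ is an explicit binomial constant. For a prescribed metric, we find the smallest radius up to an additive $O(1/N)$. For the conditional value-at-risk, we give a dimension-free radius and the best asymptotic constant that holds for all convex feasible sets. The results on the expectation combine a new extremal inequality for Dirichlet averages with the recent proof of Gaffke's conjecture. They also show that, at every radius valid for all metrics, the conic program for the expectation can be replaced without loss by a single worst-case semidefinite program whose size does not depend on $N$.
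\end{abstract}

\section{Introduction}\label{sec:intro}
The performance estimation problem (PEP)~\cite{drori,taylor} computes the worst-case accuracy of a first-order method by semidefinite programming. When problem instances are random, one would rather bound the mean or the upper tail of the accuracy. Park, Ranjan, and Stellato~\cite{park} do so by combining PEP with Wasserstein distributionally robust optimization (DRO). They encode each sampled trajectory by a Gram matrix and a vector of function values, and maximize the risk over all distributions within distance $\eps$ of the sample. Their main result~\cite[Theorem~2 and its corollary]{park} writes this maximum as a conic program, called DRO-PEP, whose value exceeds the true risk with probability $1-\beta$ when $\eps$ is large enough.

The strength of this result depends on how large $\eps$ must be. In~\cite{park}, the radius is chosen so that the ball contains the true distribution. Such a radius decays extremely slowly with the sample size, and the experiments there use an empirically calibrated radius instead. A much smaller radius already has a guarantee, as the next example shows.

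\begin{example}\label{ex:gd}
Run $K$ steps of gradient descent with unit step size on a random $1$-smooth convex function, starting within distance $1$ of a minimizer. For $K=10$, the encoded trajectories fill a set of dimension $89$. A ball that is guaranteed to contain their distribution has radius at least a constant times $N^{-1/89}$ (Proposition~\ref{prop:ball}). In contrast, Theorem~\ref{thm:exact} and Proposition~\ref{prop:gd} show that the radius
\[
\eps=3\sqrt{\log(1/\beta)/(2N)}
\]
certifies the expected performance for every $K$. For the function-value gap, no radius of smaller order in $N$ does.
\end{example}

\subsection{Contributions}
We ask for the smallest radius at which DRO-PEP is an upper confidence bound under every distribution of instances. Our results are the following.
\begin{itemize}
\item For the expectation, the smallest radius that is valid for every linear performance metric equals $D\rho_N(\beta)$ (Theorem~\ref{thm:exact}). The identity holds for all $N$ and all $\beta\le1/4$, and for every method and function class with a compact convex lifted set.
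\item For a prescribed metric, the smallest radius lies between $\Delta\rho_N(\beta)$ and $\Delta(\rho_N(\beta)+\log(1/\beta)/N)$, where $\Delta\le D$ is a geometric constant of the PEP. Under a concavity condition we obtain it exactly (Theorem~\ref{thm:metric}).
\item At these radii, DRO-PEP is never smaller than a valid bound computed from one ordinary PEP and $N$ scalars (Corollary~\ref{cor:onepep}). For the expectation, this removes the growth of the semidefinite program with $N$, which~\cite{park} identifies as a key limitation.
\item For the conditional value-at-risk (CVaR) at level $\alpha$, we give an explicit radius of order $\sqrt{\alpha\log(1/\beta)/N}$ and the best asymptotic constant over all convex sets (Theorem~\ref{thm:cvar}).
\end{itemize}

\subsection{Related work}
\paragraph{Data-driven performance estimation}
The guarantee of~\cite{park} follows the approach of~\cite{esfahani} and relies on concentration in Wasserstein distance~\cite{fournier}. Ranjan, Park, and Stellato~\cite{ranjan} make it uniform over step sizes in order to learn algorithms. The radius in their Theorem~1 again has order $N^{-1/n}$ up to logarithms, with $n=\Theta(K^2)$. As in~\cite{park}, we consider a method that is fixed before the data are seen.

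\paragraph{Radius selection in Wasserstein DRO}
It is known that the ball need not contain the true distribution. Radii of order $N^{-1/2}$ were obtained asymptotically in~\cite{blanchet}, and for finite samples in~\cite{gao,azizian,le} and, for affine decision rules, in~\cite{wu}. These finite-sample results are sufficient conditions, designed to hold uniformly over a family of losses, and they involve residual terms or unoptimized constants. We are not aware of an earlier determination of the smallest valid radius at a finite sample size.

\paragraph{Confidence bounds for bounded variables}
Anderson~\cite{anderson} bounds a mean by shifting the empirical distribution function by a Kolmogorov--Smirnov quantile, and Thomas and Learned-Miller~\cite{thomas} do the same for the CVaR. Our CVaR analysis starts from this idea. Gaffke~\cite{gaffke} proposed a bound based on Dirichlet weights, which Learned-Miller and Thomas~\cite{lmt} showed to be at least as tight as Anderson's. Its validity was proved by Vlassis and Thomas~\cite{vlassis}, and its asymptotic efficiency by Ming et al.~\cite{ming}. Fu et al.~\cite{fu} obtained sharp small-deviation inequalities by pairing the theorem of~\cite{vlassis} with a volume estimate for sections of a simplex. We follow the same plan with a different estimate, Lemma~\ref{lem:key}, which is the main new step of this paper. Its proof uses a classical device for weighted sums of gamma variables~\cite{bock,szekely}: derivatives with respect to the weights are densities of sums with one additional term.

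\section{Valid radii in data-driven performance estimation}\label{sec:setup}
We use the model of~\cite{park}. A fixed-step method generates iterates $x^{k+1}=x^k-\sum_{i\le k}\eta_k^i g^i$, where $g^i=\nabla f(x^i)$. The function $f$ belongs to a given class, such as the class $\mathcal F_{\mu,L}$ of $L$-smooth $\mu$-strongly convex functions, and $\|x^0-x^\star\|\le r$.

\paragraph{Lifted set}
A run of $K$ steps is encoded by $Z=(G,F)$, where $G$ is the Gram matrix of $x^0-x^\star,g^0,\dots,g^K$ and $F=(f(x^k)-f^\star)_{k=0}^K$. The interpolation conditions and the initial condition define the set $\cZ$ of admissible pairs. Distances in~\cite{park} are measured with $\|Z\|^2=\|G\|_F^2+\|F\|_2^2$. Our three theorems need only the following.

\begin{assumption}\label{as:set}
The set $\cZ$ is a compact convex subset of a finite-dimensional normed space, and has diameter $D>0$.
\end{assumption}

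This holds for $\mathcal F_{\mu,L}$ with arbitrary step sizes. If the problem dimension is at least $K+2$, every point of $\cZ$ comes from an instance~\cite{taylor}. The distributions in our lower bounds for $\cZ$ are then distributions of actual optimization problems.

\paragraph{Performance metric}
A performance metric is a linear function $\phi$ of $Z$, for example $f(x^K)-f^\star$ or $\|g^K\|^2$. We discard the trivial case in which $\phi$ is constant on $\cZ$. The worst-case value and the gap to it are
\[
\bar\phi=\max_{Z\in\cZ}\phi(Z),\qquad y(Z)=\bar\phi-\phi(Z)\ge0 .
\]
Computing $\bar\phi$ is an ordinary PEP.

\subsection{Certificates and their validity}
Let $\hZ_1,\dots,\hZ_N$ be independent samples from a distribution $\prob$ on $\cZ$, with empirical distribution $\hprob$. Let $\mathcal B_\eps$ be the set of distributions on $\cZ$ whose $1$-Wasserstein distance $W$ to $\hprob$ is at most $\eps$. For $\alpha\in(0,1]$, define
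\[
\cvar_\alpha^{\probQ}(\phi)=\inf_{t\in\reals}\big\{t+\alpha^{-1}\Expect_{\probQ}(\phi-t)_+\big\},
\qquad
U_{\alpha,\eps}=\sup_{\probQ\in\mathcal B_\eps}\cvar_\alpha^{\probQ}(\phi).
\]
The case $\alpha=1$ is the expectation. Under the hypotheses of~\cite[Theorem~2]{park}, $U_{\alpha,\eps}$ is the optimal value of DRO-PEP. We use only its definition.

\begin{definition}
Fix $N$, $\alpha$, and a failure probability $\beta$. A radius $\eps$ is \emph{valid} for $\phi$ if
\[
\prob^N\big(\cvar_\alpha^{\prob}(\phi)\le U_{\alpha,\eps}\big)\ge1-\beta
\quad\text{for every distribution $\prob$ on $\cZ$.}
\]
We write $\eps^\star_\alpha(\phi)$ for the infimum of the valid radii.
\end{definition}

Any radius larger than a valid one is valid. Throughout, $\beta\in(0,1/4]$, and $z_\beta$ is the $(1-\beta)$-quantile of the standard normal distribution.

\subsection{The cost of covering the true distribution}
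The argument of~\cite{park} shows that $\eps$ is valid whenever $\prob\in\mathcal B_\eps$ with probability $1-\beta$. Better concentration inequalities cannot make this argument efficient. The proof of the following statement is in Appendix~\ref{app:ball}.

\begin{proposition}\label{prop:ball}
Consider the class $\mathcal F_{\mu,L}$ with $0\le\mu<L$, and suppose that $\eta_k^k\ne0$ for all $k$, as in~\cite[Theorem~2]{park}. Let $n=(K+2)(K+3)/2+K+1$. There are a distribution $\prob$ on $\cZ$ and a constant $c>0$ such that $W(\prob,\hprob)\ge cN^{-1/n}$ for every $N$ and every sample.
\end{proposition}

\section{The smallest valid radius}\label{sec:main}
\subsection{Statistical and geometric constants}
The smallest radius involves two kinds of constants. The first depend only on $N$ and $\beta$. For $j=1,\dots,N$, let $p_j$ be the Clopper--Pearson lower limit~\cite{clopper}, defined by $\Prob(\Bin(N,p_j)\ge j)=\beta$. Equivalently, $p_j$ is the $\beta$-quantile of the $\mathrm{Beta}(j,N+1-j)$ distribution. Set
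\begin{equation}\label{eq:rho}
\rho_N(\beta)=\max_{1\le j\le N}\Big(\frac jN-p_j\Big),
\qquad
t_j=\log\frac{j}{Np_j}.
\end{equation}
Note that $(j/N)(1-e^{-t_j})=j/N-p_j$ and $t_N=\log(1/\beta)/N$.

\begin{lemma}\label{lem:binomial}
For all $j$, we have $0\le (j/N)t_j\le \rho_N(\beta)+\log(1/\beta)/N$. Moreover, $\rho_N(\beta)\le\sqrt{\log(1/\beta)/(2N)}$, and $\sqrt N\rho_N(\beta)\to z_\beta/2$ as $N\to\infty$.
\end{lemma}

The second kind measures how far a trajectory must move to approach the worst case. For $u\ge0$, define
\begin{equation}\label{eq:omega}
\begin{aligned}
\omega(u)&=\sup_{Z\in\cZ}\dist\big(Z,\{Z'\in\cZ\mid y(Z')\le e^{-u}y(Z)\}\big),\\
R&=\sup_{Z\in\cZ}\dist\big(Z,\{Z'\in\cZ\mid y(Z')=0\}\big)\le D.
\end{aligned}
\end{equation}
Let $\bar\omega$ be the least concave majorant of $\omega$ on $[0,\infty)$.

\begin{lemma}\label{lem:omega}
The limit $\Delta=\lim_{u\downarrow0}\omega(u)/u$ exists, and $0<\Delta\le R$. The function $\bar\omega$ is nondecreasing, and
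\[
\Delta(1-e^{-u})\le\omega(u)\le\bar\omega(u)\le\min\{\Delta u,\;R(1-e^{-u})\}.
\]
There is a linear metric for which $\Delta=R=D$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:constants}.

\subsection{Exact radius for the expectation}
We now state the main result. Its proof is in Section~\ref{subsec:proof}.

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{as:set}, let $N\ge1$, $\beta\in(0,1/4]$, and $\alpha=1$. The radius $D\rho_N(\beta)$ is valid for every linear performance metric, and there is a linear performance metric for which no smaller radius is valid. Thus
\[
\max_\phi\,\eps_1^\star(\phi)=D\rho_N(\beta).
\]
\end{theorem}

The radius of~\cite{park} does not depend on the metric, so Theorem~\ref{thm:exact} is its optimal replacement. It is a consequence of the following result for a single metric.

\begin{theorem}\label{thm:metric}
In the setting of Theorem~\ref{thm:exact}, every linear metric $\phi$ satisfies
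\begin{equation}\label{eq:sandwich}
\max_{1\le j\le N}\frac jN\,\omega(t_j)\;\le\;\eps_1^\star(\phi)\;\le\;\bar\eps(\phi):=\max_{1\le j\le N}\frac jN\,\bar\omega(t_j),
\end{equation}
and $\bar\eps(\phi)$ is valid. The two bounds coincide if $\omega$ is concave. In all cases,
\begin{equation}\label{eq:delta}
\Delta\rho_N(\beta)\le\eps_1^\star(\phi)\le\bar\eps(\phi)\le\min\Big\{R\rho_N(\beta),\;\Delta\Big(\rho_N(\beta)+\frac{\log(1/\beta)}N\Big)\Big\},
\end{equation}
so that $\sqrt N\,\eps_1^\star(\phi)\to\Delta z_\beta/2$.
\end{theorem}

\begin{remark}[An optimal form of Hoeffding's bound]
For $\cZ=[0,1]$ and $\phi(Z)=Z$, the certificate is the sample mean plus $\eps$, truncated at $1$. Hence the mean of any distribution on $[0,1]$ is at most the sample mean plus $\rho_N(\beta)$ with probability $1-\beta$, and Bernoulli distributions show that no smaller margin works. Hoeffding's inequality~\cite{hoeffding} gives the margin $\sqrt{\log(1/\beta)/(2N)}$, and Bentkus~\cite{bentkus} compares with binomial tails up to a constant factor. For $N=100$ and $\beta=0.05$, the optimal margin is about $0.087$, against Hoeffding's $0.122$.
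\end{remark}

\begin{remark}[Range of $\beta$]
The bound $\beta\le1/4$ enters only in the last inequality of the proof of Lemma~\ref{lem:key}. For $\beta\le1/2$, the same proof gives Theorem~\ref{thm:exact} whenever $\rho_N(\beta)\ge1-4^{-1/N}$. This covers every $\beta<1/2$ once $N$ is large.
\end{remark}

The proof compares DRO-PEP with a scalar bound. Let $w=(w_0,\dots,w_N)$ be uniformly distributed on the probability simplex. For $y\in\reals_+^N$, let $q(y)$ be the $\beta$-quantile of $\sum_{i=1}^Nw_iy_i$. Define
\begin{equation}\label{eq:V}
V=\bar\phi-q\big(y(\hZ_1),\dots,y(\hZ_N)\big).
\end{equation}
This is Gaffke's bound~\cite{gaffke,lmt}, with the PEP value $\bar\phi$ as the endpoint of the support. Its validity follows from~\cite{vlassis}; the new statement in the next corollary is the comparison with DRO-PEP.

\begin{corollary}\label{cor:onepep}
For every $\prob$, we have $\Expect_{\prob}\phi\le V$ with probability at least $1-\beta$. For every sample and every $\eps\ge\bar\eps(\phi)$, we have $V\le U_{1,\eps}$. In particular, $V\le U_{1,\eps}$ at every radius that is valid for all linear metrics.
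\end{corollary}

\begin{remark}[Cost and accuracy]
For the expectation, DRO-PEP has $N$ semidefinite blocks of order $K+2$. The bound $V$ needs one such block, followed by a one-dimensional quantile computation. It can also be much tighter. If all sampled values of $\phi$ equal $\hat\phi$, then $V-\hat\phi=(1-\beta^{1/N})(\bar\phi-\hat\phi)$, which has order $1/N$. On the other hand, moving mass $\rho_N(\beta)$ to a maximizer shows that $U_{1,\eps}-\hat\phi\ge\rho_N(\beta)(\bar\phi-\hat\phi)$ for $\eps\ge D\rho_N(\beta)$, which has order $1/\sqrt N$.
\end{remark}

\subsection{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:metric}}\label{subsec:proof}
We use the following theorem of Vlassis and Thomas~\cite[Theorem~1]{vlassis}. Define $\mathcal K(x)=\Prob(\sum_{i=1}^Nw_ix_i\le1)$ for $x\in\reals_+^N$. If $X_1,\dots,X_N$ are independent and nonnegative with $\Expect X_i\le1$, then $\Prob(\mathcal K(X)\le\beta)\le\beta$.

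Now let $Y_1,\dots,Y_N$ be independent and nonnegative with common mean $\bar y>0$. If $q(Y)>\bar y$, then $\mathcal K(Y/\bar y)<\beta$. Therefore
\begin{equation}\label{eq:VT}
\Prob\big(q(Y)>\bar y\big)\le\beta ,
\end{equation}
and this is trivially true for $\bar y=0$ as well. The rest of the upper bound is deterministic, and rests on the next lemma.

\begin{lemma}[Extremal inequality for Dirichlet averages]\label{lem:key}
Let $\kappa\colon[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\kappa(0)=0$, and let $h(v)=\inf_{u\ge0}\{ve^{-u}+\kappa(u)\}$. If $\beta\le1/4$, then every $y\in\reals_+^N$ satisfies
\[
\Phi(y):=\sum_{i=1}^Nh(y_i)-Nq(y)\;\le\;\Lambda:=\max_{1\le j\le N}j\,\kappa(t_j).
\]
\end{lemma}

The function $q$ is neither convex nor concave in general, so we study a maximizer of $\Phi$ through its optimality conditions. Observe that $q$ is continuous, nondecreasing, and positively homogeneous. If $j$ entries of $y$ equal $c$ and the others vanish, then $q(y)=cp_j$.

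Fix $y\in\reals_+^N\setminus\{0\}$, and put $y_0=0$ and $s=q(y)$, so that $0<s<\max_iy_i$. Let $E,E_0,\dots,E_N$ be independent unit exponential variables. Since $w$ is distributed as $(E_i/\sum_kE_k)_i$, we have
\begin{equation}\label{eq:T}
\Prob(T\le0)=\beta,\qquad\text{where}\quad T=\sum_{i=0}^N(y_i-s)E_i .
\end{equation}
The sum $T$ has coefficients of both signs. Its density $\psi$ is therefore positive, continuous, and log-concave on $\reals$. Define
\[
m(v)=\Expect\,\psi\big((s-v)E\big)\big/\psi(0),\qquad v\ge0 .
\]
This function is positive and continuous, and $m(s)=1$. The following properties are proved in Appendix~\ref{app:sens}.

\begin{lemma}\label{lem:sens}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The function $q$ is continuously differentiable near $y$, with $N\partial_iq(y)=m(y_i)$, and $\sum_{i=0}^Nm(y_i)=N$. The value $\psi(u)$ is jointly continuous in $(u,y)$.
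\item[(b)] If $m(v_1)\ge1$ for some $v_1\in[0,s)$, then $m>1$ on $(v_1,s)$, and $\psi(u)>\psi(0)$ for some $u>0$.
\item[(c)] If $\psi(u)>\psi(0)$ for some $u>0$, then $m<1$ on $(s,\infty)$.
\item[(d)] If $y_i<s$ for some $i\ge1$, then $v\mapsto v\,m(v)$ is strictly increasing on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $\kappa\equiv0$, then $h\equiv0$ and the claim is clear. We assume otherwise, so that $\kappa(1)>0$.

\emph{Step 1: the shape of $h$.}
The function $h$ is concave and nondecreasing, with $0\le h(v)\le v$. The ratio $h(v)/v$ is nonincreasing and tends to $0$. Since $\kappa(u)\ge\kappa(1)\min\{u,1\}\ge\kappa(1)(1-e^{-u})$, we have $h(v)=v$ for $v\le\kappa(1)$. Hence there is $v_0\in(0,\infty)$ such that $h(v)=v$ on $[0,v_0]$ and $h(v)<v$ on $(v_0,\infty)$.

We claim that $x\mapsto h(e^x)=\inf_{\xi\le x}\{e^\xi+\kappa(x-\xi)\}$ is concave on $[\log v_0,\infty)$. Given $x_1>\log v_0$, choose $\xi_1$ with $h(e^{x_1})<e^{\xi_1}<e^{x_1}$. For $x$ near $x_1$, the terms with $\xi>\xi_1$ exceed $e^{\xi_1}>h(e^x)$, so the infimum may be taken over $\xi\le\xi_1$. It is then an infimum of concave functions of $x$. The claim follows from this local concavity and continuity. In terms of one-sided derivatives, it gives
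\begin{equation}\label{eq:logconc}
v_1h'_+(v_1)\ge v_2h'_-(v_2)\qquad\text{for } v_0\le v_1<v_2 .
\end{equation}

Since $\Phi(y)\le N(h(\|y\|_\infty)-p_1\|y\|_\infty)$, which tends to $-\infty$ as $\|y\|_\infty\to\infty$, the function $\Phi$ has a maximizer $y$ on $\reals_+^N$. As $\Phi(0)=0$, we may assume $y\ne0$. Let $s$, $\psi$, and $m$ be associated with this $y$.

\emph{Step 2: all entries are at least $s$.}
In this case, integrating out $E_0$ in~\eqref{eq:T} gives $\beta=\prod_{i=1}^N(s/y_i)$. The numbers $u_i=\log(y_i/s)$ are nonnegative and sum to $Nt_N$, and $h(y_i)\le s+\kappa(u_i)$. By concavity, $\Phi(y)\le\sum_i\kappa(u_i)\le N\kappa(t_N)\le\Lambda$.

From now on, some entry of $y$ is less than $s$. In particular, $N\ge2$.

\emph{Step 3: the large entries are equal.}
Optimality and Lemma~\ref{lem:sens}(a) give $h'_+(y_i)\le m(y_i)$ for all $i\ge1$, and $m(y_i)\le h'_-(y_i)$ if $y_i>0$. Call an entry \emph{low} if it is less than $v_0$, and \emph{high} otherwise. A low entry satisfies
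\begin{equation}\label{eq:low}
m(y_i)\ge1,\quad\text{with equality if } y_i>0 .
\end{equation}
Some entry is high, since otherwise $m(0)=N-\sum_{i\ge1}m(y_i)\le0$. Two high entries $v_1<v_2$ would satisfy $v_1m(v_1)\ge v_2m(v_2)$ by~\eqref{eq:logconc}, contradicting Lemma~\ref{lem:sens}(d). So the high entries share one value $c=\max_iy_i>s$. Let $j$ be their number.

\emph{Step 4: the low entries are less than $s$, and $j\ge2$.}
An entry less than $s$ exists, and it is low. By~\eqref{eq:low} and Lemma~\ref{lem:sens}(b) and~(c),
\begin{equation}\label{eq:mode}
\psi(u)>\psi(0)\ \text{ for some } u>0,\qquad m<1\ \text{ on }(s,\infty).
\end{equation}
Thus no low entry exceeds $s$. If $j=1$, then $c-s$ is the only positive coefficient of $T$. The density $\psi(u)$ is then proportional to $e^{-u/(c-s)}$ for $u\ge0$, contradicting~\eqref{eq:mode}. So $j\ge2$.

Suppose that a low entry, say $y_1$, equals $s$. Let $y^\tau=y+\tau e_1$, and let $m_\tau$ be the associated function. For small $\tau>0$, we have $s+\tau<v_0$ and $q(y^\tau)=s+\tau/N+o(\tau)<s+\tau$. The first property in~\eqref{eq:mode} persists by continuity, so Lemma~\ref{lem:sens}(c) applies to $y^\tau$ and gives
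\[
\frac{d}{d\tau}\Phi(y^\tau)=1-m_\tau(s+\tau)>0 .
\]
This contradicts the maximality of $y$. Hence all low entries lie in $[0,s)$.

\emph{Step 5: conclusion.}
If all low entries vanish, then $q(y)=cp_j$ and
\[
\Phi(y)=jh(c)-Ncp_j\le j\big(ce^{-t_j}+\kappa(t_j)\big)-Ncp_j=j\kappa(t_j)\le\Lambda .
\]
Otherwise, $m=1$ at some point of $(0,s)$, and Lemma~\ref{lem:sens}(b) forces $m(0)<1$. By~\eqref{eq:low}, every low entry is then positive and has $m(y_i)=1$. The identity in Lemma~\ref{lem:sens}(a) becomes $j(1-m(c))=m(0)<1$. Write $m(c)=e^{-u}$, where $u>0$ by~\eqref{eq:mode}. Since $j\ge2$,
\[
ju<j\log\frac j{j-1}\le\log4 .
\]
Homogeneity gives $Nq(y)=\sum_iy_im(y_i)$, so the low entries contribute nothing to $\Phi(y)$. Using the concavity of $\kappa$ and $\log4\le\log(1/\beta)=Nt_N$, we conclude that
\[
\Phi(y)=j\big(h(c)-ce^{-u}\big)\le j\kappa(u)\le N\kappa(ju/N)\le N\kappa(t_N)\le\Lambda.\qedhere
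\]
\end{proof}

We next transfer this inequality to the Wasserstein ball.

\begin{lemma}\label{lem:upper}
If $\eps\ge\bar\eps(\phi)$, then $V\le U_{1,\eps}$ for every sample.
\end{lemma}

\begin{proof}
Let $y_i=y(\hZ_i)$, and let $v^\star$ be the optimal value of the convex problem
\[
\begin{array}{ll}
\text{minimize}&(1/N)\sum_{i=1}^Ny(Z_i)\\
\text{subject to}&(1/N)\sum_{i=1}^N\|Z_i-\hZ_i\|\le\eps,\quad Z_1,\dots,Z_N\in\cZ .
\end{array}
\]
The empirical distribution of any feasible point lies in $\mathcal B_\eps$, so $\bar\phi-U_{1,\eps}\le v^\star$. Since $\eps>0$, the choice $Z_i=\hZ_i$ is a Slater point. Hence there is $\lambda\ge0$ such that
\[
v^\star=\frac1N\sum_{i=1}^N\min_{Z\in\cZ}\big\{y(Z)+\lambda\|Z-\hZ_i\|\big\}-\lambda\eps .
\]
If $\lambda=0$, then $v^\star=0\le q(y)$. If $\lambda>0$, apply Lemma~\ref{lem:key} with $\kappa=\bar\omega$, for which $\Lambda=N\bar\eps(\phi)$. By~\eqref{eq:omega}, the $i$-th minimum is at most $\inf_u\{y_ie^{-u}+\lambda\bar\omega(u)\}=\lambda h(y_i/\lambda)$. Therefore
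\[
v^\star\le\lambda\big(q(y/\lambda)+\bar\eps(\phi)-\eps\big)\le q(y).
\]
In both cases, $\bar\phi-U_{1,\eps}\le q(y)=\bar\phi-V$.
\end{proof}

The matching lower bound comes from distributions on two instances.

\begin{lemma}\label{lem:lower}
If $\eps<(j/N)\,\omega(t_j)$ for some $j$, then $\eps$ is not valid for $\phi$ at $\alpha=1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:omega} and compactness, there is $Z\in\cZ$ such that
\[
\gamma:=\min\{y(Z')\mid Z'\in\cZ,\ \|Z'-Z\|\le N\eps/j\}>e^{-t_j}y(Z).
\]
Thus $(j/N)\gamma>p_jy(Z)$, and we can choose $p\in(p_j,1)$ with $p\,y(Z)<(j/N)\gamma$. Let $\bar Z$ maximize $\phi$, and let $\prob=p\,\delta_Z+(1-p)\delta_{\bar Z}$.

With probability greater than $\beta$, at least $j$ samples equal $Z$. On this event, take any $\probQ\in\mathcal B_\eps$ and an optimal transport plan from $\hprob$ to $\probQ$. Let $Z'\in\cZ$ be the barycenter of the destinations of $j$ of these samples. Jensen's inequality gives $\|Z'-Z\|\le N\eps/j$. Since $y$ is affine and nonnegative, $\Expect_{\probQ}\,y\ge(j/N)y(Z')\ge(j/N)\gamma$. Hence $U_{1,\eps}\le\bar\phi-(j/N)\gamma<\bar\phi-p\,y(Z)=\Expect_{\prob}\phi$.
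\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:metric} and of Corollary~\ref{cor:onepep}]
Applying~\eqref{eq:VT} to $Y_i=y(\hZ_i)$ shows that $\Expect_{\prob}\phi\le V$ with probability at least $1-\beta$. By Lemma~\ref{lem:upper}, the radius $\bar\eps(\phi)$ is valid. Together with Lemma~\ref{lem:lower}, this proves~\eqref{eq:sandwich}. Substituting the bounds of Lemmas~\ref{lem:binomial} and~\ref{lem:omega} gives~\eqref{eq:delta} and the limit.

Since $R\le D$, the radius $D\rho_N(\beta)$ is at least $\bar\eps(\phi)$ for every metric. For the metric of Lemma~\ref{lem:omega} with $\Delta=D$, no smaller radius is valid. This proves Theorem~\ref{thm:exact}. Finally, a radius that is valid for all metrics is at least $D\rho_N(\beta)\ge\bar\eps(\phi)$, so Lemma~\ref{lem:upper} completes the proof of the corollary.
\end{proof}

\subsection{Radius for the conditional value-at-risk}\label{subsec:cvar}
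For $\alpha<1$, the relevant length is $R$ rather than $\Delta$, and distributions on two instances need not be the least favorable. Let $\bb$ be a standard Brownian bridge on $[0,1]$, and set
\[
\sigma_\alpha=\max_{0\le u\le\alpha}\sqrt{u(1-u)},\qquad
\pi(u,x)=\Prob\big(\max\{\bb(u),\bb(\alpha)\}>x\big).
\]
The function $\pi$ is continuous on $[0,\alpha]\times(0,\infty)$ and strictly decreasing in $x$. Let $c_\alpha(\beta)$ be the unique $x>0$ with $\max_{0\le u\le\alpha}\pi(u,x)=\beta$. Then
\[
\sigma_\alpha z_\beta<c_\alpha(\beta)\le\sigma_\alpha z_{\beta/2}.
\]
The right inequality is a union bound. For the left one, choose $u\in(0,\alpha)$ so that one of $\bb(u)$ and $\bb(\alpha)$ has variance $\sigma_\alpha^2$, and note that the pair is nondegenerate. The next theorem is proved in Appendix~\ref{app:cvar}.

\begin{theorem}\label{thm:cvar}
Under Assumption~\ref{as:set}, let $\alpha\in(0,1)$, $\beta\in(0,1/4]$, and let $\phi$ be a linear metric.
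\begin{enumerate}
\item[(i)] For every $N$, the radius $R\sigma_\alpha\sqrt{2\log(1/\beta)/N}$ is valid. With probability $1-\beta$, it certifies all levels in $(0,\alpha]$ simultaneously.
\item[(ii)] We have $\limsup_{N\to\infty}\sqrt N\,\eps_\alpha^\star(\phi)\le R\,c_\alpha(\beta)$.
\item[(iii)] If $\alpha\le1/2$, then $\liminf_{N\to\infty}\sqrt N\,\eps_\alpha^\star(\phi)\ge R\sigma_\alpha z_\beta$. If $\alpha>1/2$, the same bound holds for a linear metric with $R=D$.
\item[(iv)] The constant $c_\alpha(\beta)$ in~(ii) cannot be lowered under Assumption~\ref{as:set}, even for triangles in the Euclidean plane.
\end{enumerate}
\end{theorem}

For $\alpha\le1/2$, parts~(ii) and~(iii) locate the smallest radius of every PEP and every metric within an asymptotic factor $z_{\beta/2}/z_\beta$. This factor is below $1.2$ for $\beta=0.05$, and tends to $1$ as $\beta\to0$.

\section{Application to first-order methods}\label{sec:gd}
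We now evaluate the constants for the class $\mathcal F_{\mu,L}$ and the norm of~\cite{park}. Any two points of $\cZ$ have a nonnegative inner product, because $G\succeq0$ and $F\ge0$. Hence
\begin{equation}\label{eq:diam}
D\le\sqrt2\max_{Z\in\cZ}\|Z\|\le\sqrt2\max_{(G,F)\in\cZ}\big(\Tr G+\ones^TF\big).
\end{equation}
The last quantity is an ordinary PEP, so one semidefinite program yields a valid radius for any method. For gradient descent, the smallest radius has the same order for every $K$.

\begin{proposition}\label{prop:gd}
For any fixed-step method on $\mathcal F_{\mu,L}$ and any linear metric with $\bar\phi>0$, we have $\Delta\ge r^2$. For gradient descent with step size $1/L$ on $\mathcal F_{0,L}$, we have $(1+L^2)r^2\le D\le\tfrac32(1+L^2)r^2$ for all $K$. For this method, it follows that
\[
r^2\rho_N(\beta)\le\eps_1^\star(\phi)\le\tfrac32(1+L^2)\,r^2\rho_N(\beta).
\]
\end{proposition}

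\begin{proof}
Write $G_{00}=\|x^0-x^\star\|^2$. The interpolation conditions are homogeneous and $\cZ$ is bounded, so $\phi(Z)\le\bar\phi\,G_{00}/r^2$ on $\cZ$. The point $0$ belongs to $\cZ$ and has $y(0)=\bar\phi$. Any $Z$ with $y(Z)\le e^{-u}y(0)$ therefore satisfies $\|Z\|\ge G_{00}\ge(1-e^{-u})r^2$. This gives $\Delta\ge r^2$.

For gradient descent, cocoercivity gives $\|x^{k+1}-x^\star\|^2\le\|x^k-x^\star\|^2-\|g^k\|^2/L^2$. Summing over $k$ yields $\Tr G\le(1+L^2)r^2$. Moreover, $f(x^k)-f^\star\le Lr^2/(4k+2)$ by~\cite{drori}, so $\|F\|_2^2\le\pi^2L^2r^4/32\le\pi^2(1+L^2)^2r^4/128$. The first inequality in~\eqref{eq:diam} then gives $D^2\le2(1+\pi^2/128)(1+L^2)^2r^4$, and $2(1+\pi^2/128)<9/4$. Finally, the instance $f(x)=Lx^2/2$ with $x^0=r$ has $\|G\|_F=(1+L^2)r^2$, which bounds $D$ from below. The last claim follows from~\eqref{eq:delta}.
\end{proof}

\section{Conclusion}
We determined how large the Wasserstein ball in data-driven performance estimation has to be. For the expectation, the answer is the diameter of the lifted set times a binomial constant, at every sample size, and the dimension of the lifted set plays no role. At that radius, one worst-case PEP and a scalar quantile already give a certificate at least as tight as the conic program.

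Some questions remain open. For a prescribed metric with nonconcave $\omega$, the two bounds in~\eqref{eq:sandwich} may differ by $O(1/N)$. For the CVaR, our constant is optimal only asymptotically and over all convex sets; we do not know the exact radius for a given PEP. Our guarantees also concern a fixed method and the sampling distribution. A finite family of methods can be handled by a union bound, but the smallest radius for step sizes learned over a continuum, as in~\cite{ranjan}, is unknown.

\appendix

\section{Proof of Proposition~\ref{prop:ball}}\label{app:ball}
We first show that $\cZ$ has an interior point in its $n$-dimensional ambient space. Take $f(x)=x^TQx/2$ on $\reals^{K+2}$, where $Q$ is diagonal with distinct entries in $(\mu,L)$. Take $x^0$ with no zero entry and $\|x^0\|<r$. Since $\eta_k^k\ne0$, we have $x^k=P_k(Q)x^0$ for a polynomial $P_k$ of degree exactly $k$. No nonzero polynomial in $Q$ of degree at most $K+1$ annihilates $x^0$. Hence $x^0,g^0,\dots,g^K$ are linearly independent, so $G\succ0$, and the points $x^\star,x^0,\dots,x^K$ are distinct. The interpolation inequalities~\cite{taylor} read
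\[
f(x^i)\ge f(x^k)+\langle g^k,d\rangle+\frac\mu2\|d\|^2+\frac{\|g^i-g^k-\mu d\|^2}{2(L-\mu)},\qquad d=x^i-x^k,
\]
for distinct $i,k\in\{\star,0,\dots,K\}$. For our instance, their slack is $d^T(Q-\mu I)(LI-Q)d/(2(L-\mu))>0$. All constraints thus hold strictly.

Let $\prob$ be uniform on a ball contained in $\cZ$. There is $C>0$ such that the set of points within distance $t$ of any $N$ given points has probability at most $CNt^n$. For $t=(2CN)^{-1/n}$, half of the mass must travel at least $t$. Hence $W(\prob,\hprob)\ge t/2$.\qed

\section{Proofs of Lemmas~\ref{lem:binomial} and~\ref{lem:omega}}\label{app:constants}
\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
The integer $j$ is a median of $\Bin(N,j/N)$~\cite{kaas}, so $p_j\le j/N$ and $t_j\ge0$. The exponential Markov inequality with parameter $t_j$ gives
\[
\beta\le\exp\big(-jt_j+Np_j(e^{t_j}-1)\big)=\exp(-jt_j+j-Np_j),
\]
which proves the first claim. Hoeffding's inequality gives $\beta\le\exp(-2N(j/N-p_j)^2)$, which proves the second.

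For the limit, consider any sequence $j=j(N)$, and let $v_N=Np_j(1-p_j)\le N/4$. Along a subsequence where $v_N$ is bounded, Chebyshev's inequality gives $j-Np_j=O(1)$. Along a subsequence where $v_N\to\infty$, the central limit theorem gives $j-Np_j=(z_\beta+o(1))\sqrt{v_N}$. Hence $\limsup\sqrt N\rho_N(\beta)\le z_\beta/2$. The choice $j=\lceil N/2\rceil$ has $p_j\to1/2$ and attains this value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:omega}]
For fixed $Z$, the function $\theta\mapsto\dist(Z,\{Z'\in\cZ\mid y(Z')\le(1-\theta)y(Z)\})$ is convex on $[0,1]$, because $\cZ$ is convex and $y$ is affine. It vanishes at $0$ and is at most $R$ at $1$. Setting $\theta=1-e^{-u}$ and taking the supremum over $Z$ shows that $\omega(u)/(1-e^{-u})$ is nondecreasing and at most $R$. Thus $\Delta$ exists, and $\Delta(1-e^{-u})\le\omega(u)\le R(1-e^{-u})$.

Two successive moves show that $\omega(u+u')\le\omega(u)+\omega(u')$. Hence $\omega(u)\le k\,\omega(u/k)$ for every integer $k\ge1$, and letting $k\to\infty$ gives $\omega(u)\le\Delta u$. Both upper bounds on $\omega$ are concave, so they also bound $\bar\omega$. A nonnegative concave function on $[0,\infty)$ is nondecreasing.

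If $\|\phi\|_*$ denotes the dual norm of $\phi$, then $\omega(u)\ge(1-e^{-u})\max_{Z\in\cZ}y(Z)/\|\phi\|_*$, so $\Delta>0$. Finally, choose $Z_+,Z_-\in\cZ$ at distance $D$, and a linear $\phi$ with $\|\phi\|_*=1$ and $\phi(Z_+)-\phi(Z_-)=D$. Then $Z_+$ maximizes $\phi$ and $y(Z_-)=D$. The last inequality gives $\Delta\ge D$, and hence $\Delta=R=D$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sens}}\label{app:sens}
Write $a_k=y_k-s$ for $k=0,\dots,N$. Note that $\psi(0)m(v)$ is the density of $T+(v-s)E$ at $0$.

\paragraph{Part (a)}
The characteristic function of $T$ is $\chi(\xi)=\prod_{k=0}^N(1-\iu a_k\xi)^{-1}$. At least two coefficients are nonzero, so $|\chi(\xi)|\le C/(1+\xi^2)$ locally uniformly in $a$. Fourier inversion shows that $\psi(u)$ is jointly continuous in $(u,a)$, and that
\[
\Psi(a):=\Prob(T\le0)=\frac12-\frac1\pi\int_0^\infty\frac{\operatorname{Im}\chi(\xi)}\xi\,d\xi .
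\]
The same bound justifies differentiation under the integral sign. Thus $\Psi$ is continuously differentiable, with
\[
\frac{\partial\Psi}{\partial a_k}=-\frac1{2\pi}\int_{\reals}\frac{\chi(\xi)}{1-\iu a_k\xi}\,d\xi=-\psi(0)\,m(y_k).
\]
Next, we have
\[
\xi\chi'(\xi)=\sum_{k=0}^N\frac{\chi(\xi)}{1-\iu a_k\xi}-(N+1)\chi(\xi).
\]
Integration by parts gives $\int\xi\chi'=-\int\chi=-2\pi\psi(0)$. Integrating the last display therefore yields $\sum_{k=0}^Nm(y_k)=N$. The derivative of $\Psi(y_0-s,\dots,y_N-s)$ with respect to $s$ is thus $N\psi(0)>0$. The implicit function theorem, applied to~\eqref{eq:T}, gives $\partial_iq(y)=m(y_i)/N$.

\paragraph{Part (b)}
For $v<s$ and $b=1/(s-v)$, we have
\[
\psi(0)\big(m(v)-1\big)=b\int_0^\infty\big(\psi(u)-\psi(0)\big)e^{-bu}\,du .
\]
Since $\psi$ vanishes at infinity, the inequality $m(v_1)\ge1$ requires $\psi(u)>\psi(0)$ for some $u>0$. By log-concavity, $\{\psi\ge\psi(0)\}$ is a compact interval containing $0$. Let $u_0$ be its right endpoint. Then $m(v)-1$ has the sign of
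\[
I(b)=\int_0^\infty\big(\psi(u)-\psi(0)\big)e^{-b(u-u_0)}\,du .
\]
The product $(u_0-u)(\psi(u)-\psi(0))$ is nonnegative for $u\ge0$ and positive for $u>u_0$, so $I'(b)>0$. As $b$ increases with $v$, we obtain $m>1$ on $(v_1,s)$.

\paragraph{Part (c)}
If $\psi(u)>\psi(0)$ for some $u>0$, then log-concavity gives $\psi<\psi(0)$ on $(-\infty,0)$. For $v>s$, the variable $(s-v)E$ is negative almost surely, so $m(v)<1$.

\paragraph{Part (d)}
Write $T=T'-sE_0$ with $T'=\sum_{k=1}^Na_kE_k$. By hypothesis, $T'$ has coefficients of both signs, so it takes each sign with positive probability. Evaluating the density of $(v-s)E-sE_0$ at $-T'$ gives
\[
\psi(0)\,v\,m(v)=
\begin{cases}
\Expect\big[(e^{-T'/s}-e^{-T'/(s-v)})\,\ones_{\{T'>0\}}\big],&0<v<s,\\[1mm]
\Expect\big[e^{-T'/s}\,\ones_{\{T'>0\}}+e^{T'/(v-s)}\,\ones_{\{T'<0\}}\big],&v>s .
\end{cases}
\]
Both expressions are strictly increasing in $v$, and $m$ is continuous at $s$.\qed

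\section{Proof of Theorem~\ref{thm:cvar}}\label{app:cvar}
For a distribution $\probQ$ on $\cZ$, let $H_{\probQ}$ be the distribution function of $y(Z)$. Since the CVaR averages the upper $\alpha$-tail of $\phi$,
\begin{equation}\label{eq:J}
J(\probQ):=\alpha\big(\bar\phi-\cvar_\alpha^{\probQ}(\phi)\big)=\int_0^\infty\big(\alpha-H_{\probQ}(s)\big)_+ds
\;\ge\;\alpha t-\Expect_{\probQ}(t-y)_+
\end{equation}
for every $t\ge0$. Write $H=H_{\prob}$. By the quantile transformation, we may take $H_{\hprob}=\Gamma_N\circ H$, where $\Gamma_N$ is the empirical distribution function of $N$ independent uniform variables. Let $\xi_N(u)=\sqrt N(u-\Gamma_N(u))$.

Consider the radius $R\delta$ with $\delta=x/\sqrt N$. Within this budget, we can move the mass $\min\{\delta,1\}$ of $\hprob$ with the largest values of $y$ to maximizers of $\phi$. This replaces $H_{\hprob}$ by $\min\{H_{\hprob}+\delta,1\}$ on $[0,\infty)$. By~\eqref{eq:J}, the certificate is correct whenever
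\begin{equation}\label{eq:A}
\int_0^\infty A(s)\,ds\le0,\qquad A(s)=\big(\alpha-\delta-\Gamma_N(H(s))\big)_+-\big(\alpha-H(s)\big)_+ .
\end{equation}
Because $\Gamma_N$ is nondecreasing, we also have
\begin{equation}\label{eq:pointwise}
A(s)\le0\quad\text{whenever}\quad\xi_N\big(\min\{H(s),\alpha\}\big)\le x .
\end{equation}

\paragraph{Part (i)}
We use the local Dvoretzky--Kiefer--Wolfowitz inequality of Reeve~\cite[Theorem~1]{reeve}. For $t\in[0,1]$, let $d(t)$ be the largest $d\in[0,1-t]$ such that the Bernoulli divergence $\mathrm{kl}(t+d\,\|\,t)$ is at most $\log(1/\beta)/N$. For any interval $I\subseteq[0,1]$, the inequality states that $\sup_{t\in I}(\Gamma_N(t)-t)\le\sup_{t\in I}d(t)$ with probability at least $1-\beta$. For $t\in I=[1-\alpha,1]$, we have
\[
\mathrm{kl}(t+d\,\|\,t)=\int_t^{t+d}\frac{t+d-v}{v(1-v)}\,dv\ge\frac{d^2}{2\sigma_\alpha^2}.
\]
Applying the inequality to the reflected uniform variables shows that, with probability at least $1-\beta$, we have $\xi_N\le\sigma_\alpha\sqrt{2\log(1/\beta)}$ on $[0,\alpha]$. On this event, \eqref{eq:pointwise} gives~\eqref{eq:A} at every level in $(0,\alpha]$.

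\paragraph{Part (ii)}
Fix $x>x'>c_\alpha(\beta)$. Let $\gamma=(x-x')/2$ and $\beta'=\max_u\pi(u,x')<\beta$. We first claim that every probability measure $\nu$ on $[0,\alpha]$ satisfies
\begin{equation}\label{eq:gauss}
\Prob\Big(\max\Big\{\int\bb\,d\nu,\ \bb(\alpha)\Big\}>x'\Big)\le\beta' .
\end{equation}
Write $\bb(u)=(u/\alpha)\bb(\alpha)+\bb_0(u)$ on $[0,\alpha]$. The process $\bb_0$ is independent of $\bb(\alpha)$ and has covariance $\min\{u,v\}-uv/\alpha$. If $\bar u$ is the mean of $\nu$, then the variance of $\int\bb_0\,d\nu$ is at most $\bar u-\bar u^2/\alpha$, which is the variance of $\bb_0(\bar u)$. When $\bb(\alpha)\le x'$, the threshold $x'-(\bar u/\alpha)\bb(\alpha)$ is nonnegative. Conditionally on $\bb(\alpha)$, it is therefore exceeded by $\int\bb_0\,d\nu$ with no larger probability than by $\bb_0(\bar u)$. So the left side of~\eqref{eq:gauss} is at most $\pi(\bar u,x')\le\beta'$.

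By Donsker's theorem, we can couple $\xi_N$ with $\bb$ so that $\|\xi_N-\bb\|_\infty\to0$ in probability. Choose $\eta\in(0,\alpha)$ small and then $N$ large, so that the event
\[
\|\xi_N-\bb\|_\infty\le\gamma,\qquad
\sup_{\alpha-\eta\le u\le\alpha}|\bb(u)-\bb(\alpha)|\le\gamma,\qquad
\|\xi_N\|_\infty+x\le\eta\sqrt N
\]
has probability at least $1-(\beta-\beta')$. These choices do not depend on $\prob$. Let $\tau=\inf\{s\ge0\mid H(s)\ge\alpha-\eta\}$. Let $\nu$ be the image under $H$ of the uniform distribution on $[0,\tau)$, or the point mass at $0$ if $\tau=0$.

With probability at least $1-\beta$, the event above holds and the maximum in~\eqref{eq:gauss} is at most $x'$. Then $\xi_N\le x$ on $[\alpha-\eta,\alpha]$, so~\eqref{eq:pointwise} gives $A(s)\le0$ for $s\ge\tau$. For $s<\tau$, we have $\alpha-H(s)>\eta$, so both arguments of the positive parts in~\eqref{eq:A} are nonnegative. Hence
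\[
\int_0^\tau A(s)\,ds=\frac\tau{\sqrt N}\Big(\int\xi_N\,d\nu-x\Big)\le0 .
\]
Thus $Rx/\sqrt N$ is valid for all large $N$.

\paragraph{Part (iii)}
Suppose that $\alpha\le1/2$. Let $\bar Z$ maximize $\phi$, let $Z$ be at distance $R$ from the set of maximizers, and take $\prob=\alpha\delta_{\bar Z}+(1-\alpha)\delta_Z$. The true CVaR is $\bar\phi$. Let $\hat p$ be the fraction of samples equal to $\bar Z$. If $\hat p+\eps/R<\alpha$, then every $\probQ\in\mathcal B_\eps$ gives mass less than $\alpha$ to the maximizers, and so has CVaR less than $\bar\phi$. The supremum defining $U_{\alpha,\eps}$ is attained, because $\mathcal B_\eps$ is weakly compact and the CVaR of $\phi$ is weakly continuous. So the certificate fails. For $\eps=Rx/\sqrt N$ with $x<\sigma_\alpha z_\beta$, the central limit theorem shows that this has probability greater than $\beta$ for large $N$.

For $\alpha>1/2$, take $\phi$ and $Z_\pm$ from the proof of Lemma~\ref{lem:omega}, and let $\prob=(\delta_{Z_+}+\delta_{Z_-})/2$. Then $J(\prob)=D(\alpha-1/2)$. Let $\hat p$ be the fraction of samples equal to $Z_+$. Since $\phi$ is $1$-Lipschitz, \eqref{eq:J} with $t=D$ gives $J(\probQ)\ge D(\alpha-\hat p)-\eps$ on $\mathcal B_\eps$. The certificate thus fails if $\hat p+\eps/D<1/2$, and the central limit theorem applies again, with $\sigma_\alpha=1/2$.

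\paragraph{Part (iv)}
Fix $0<x<c_\alpha(\beta)$, and choose $u\in(0,\alpha)$ with $\pi(u,x)>\beta$. Let $\cZ$ be the convex hull of $0,e_1,e_2$ in the Euclidean plane, and let $\phi(Z)=-Z_1-MZ_2$ with $M>1$. Then $R=1$ and $y=-\phi$. Let $\prob$ give masses $u$, $\alpha-u$, and $1-\alpha$ to $0$, $e_1$, and $e_2$. For this distribution, the inequality in~\eqref{eq:J} is an equality at both $t=1$ and $t=M$.

Moving a vertex by a distance $d$ within $\cZ$ increases $(1-y)_+$ by at most $d$. Indeed, no increase is possible from $0$, and $(1-y(Z))_+\le1-Z_k\le\|Z-e_k\|$ for $k=1,2$. The same move increases $(M-y)_+$ by at most $d\sqrt{1+M^2}$. For $\eps=x/\sqrt N$, it follows from~\eqref{eq:J} that every $\probQ\in\mathcal B_\eps$ satisfies
\[
\sqrt N\big(J(\probQ)-J(\prob)\big)\ge\max\Big\{\xi_N(u)-x,\ \ \xi_N(u)+(M-1)\xi_N(\alpha)-x\sqrt{1+M^2}\Big\}.
\]
The certificate fails whenever the right side is positive. Letting $N\to\infty$ and then $M\to\infty$, the probability of this event tends to $\pi(u,x)>\beta$. Hence $\liminf_N\sqrt N\,\eps_\alpha^\star(\phi)\ge x$ for some fixed $M$.\qed

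\end{document}
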